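\documentclass[12pt,reqno]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bC}{\mathbb C}\newcommand{\bR}{\mathbb R}\newcommand{\bZ}{\mathbb Z}
\newcommand{\bK}{\mathbb K}\newcommand{\bF}{\mathbb F}\newcommand{\bS}{\mathbb S}
\newcommand{\bP}{\mathbb P}
\newcommand{\cT}{\mathcal T}\newcommand{\cD}{\mathcal D}\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}\newcommand{\cK}{\mathcal K}\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}\newcommand{\cZ}{\mathcal Z}
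\newcommand{\ft}{\mathfrak t}\newcommand{\fr}{\mathfrak r}\newcommand{\ff}{\mathfrak f}
\newcommand{\Hess}{\operatorname{Hess}}\newcommand{\Sym}{\operatorname{Sym}}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\newcommand{\hk}{hyperk{\"a}hler }

\begin{document}
\title{The classification of strong Joyce structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bridgeland and Strachan defined strong Joyce structures as a class of complex \hk metrics on tangent bundles, and described them locally by Pleba\'nski's second heavenly equations. We classify these structures globally and in every dimension. All of them are uncoupled, and are given by an explicit Fourier series. More generally, we show that a meromorphic Joyce structure is either uncoupled or has poles on every real torus in every fibre. The skew-form is allowed to be degenerate.
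\end{abstract}

\maketitle

\section{Introduction}

Joyce structures were introduced in \cite{B1} in order to encode Donaldson--Thomas invariants geometrically. Bridgeland and Strachan \cite{BS} recast them as complex \hk structures on the total space $X=\cT_M$ of a tangent bundle, and called the resulting objects strong Joyce structures. The base $M$ carries a local system of lattices $\Gamma\cong\bZ^n$ with an integral skew-form $\la\alpha,\beta\ra=\sum\eta^{pq}\alpha_p\beta_q$, and a central charge $Z(\gamma)=\sum z_i\gamma_i$ whose components $z_i$ are local co-ordinates. Write $\theta_i$ for the induced co-ordinates on the fibres of $X$, and $\theta(\gamma)=\sum\theta_i\gamma_i$. The result of \cite{BS} identifies strong Joyce structures, locally on $M$, with the holomorphic solutions of
\begin{equation}\label{heavenly}
\frac{\partial^2 W}{\partial \theta_i \partial z_j}-\frac{\partial^2 W}{\partial \theta_j \partial z_i }=\sum_{p,q} \eta^{pq} \cdot \frac{\partial^2 W}{\partial \theta_i \partial \theta_p} \cdot \frac{\partial^2 W}{\partial \theta_j \partial \theta_q}
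\end{equation}
which are odd in $\theta$, homogeneous of degree $-1$ in $z$, and have periodic Hessian in $\theta$.

In this paper we find all such solutions. Assume that $M$ is connected, and regard $\Gamma$ as a fixed lattice by passing to the universal cover $\widetilde M$.

\begin{theorem}\label{classify}
The formula
\begin{equation}\label{series}
W(z,\theta)=\sum_{\gamma\in\Gamma\setminus\{0\}}F_\gamma\cdot\frac{e^{\theta(\gamma)}}{Z(\gamma)}
\end{equation}
gives a bijection between strong Joyce structures on $M$, with the given lattice, skew-form and central charge, and families of constants $F_\gamma\in\bC$ such that
\begin{itemize}
\item[(i)] $F_\gamma$ is invariant under $\gamma\mapsto-\gamma$ and under the monodromy action of $\pi_1(M)$;
\item[(ii)] $\sum_\gamma|F_\gamma|\,e^{R|\gamma|}<\infty$ for all $R>0$;
\item[(iii)] $Z(\gamma)$ has no zeroes on $\widetilde M$ whenever $F_\gamma\neq0$;
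\item[(iv)] $\la\alpha,\beta\ra=0$ whenever $F_\alpha F_\beta\neq0$.
\end{itemize}
\end{theorem}

The substance of the theorem is the necessity of (iv), which forces the two sides of \eqref{heavenly} to vanish separately. Adapting the terminology used for BPS structures in \cite{B1}, we call a Joyce structure \emph{uncoupled} if the Hessian of $W$ takes values in $\Sym^2\Lambda_\bC$ for an isotropic subgroup $\Lambda\subset\Gamma$, and \emph{coupled} otherwise.

The coupled structures which have been constructed from isomonodromy problems are meromorphic. Theorem \ref{classify} shows that their poles are unavoidable. We deduce it from a stronger statement about where the poles lie. By a \emph{real torus} we mean a subset of a single fibre of $X$ of the form $\{\Re\theta=s\}$ with $s\in\bR^n$. Its quotient by the period lattice is a torus $(S^1)^n\subset(\bC^*)^n$.

\begin{theorem}\label{poles}
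A meromorphic Joyce structure whose polar divisor is disjoint from one real torus is uncoupled.
\end{theorem}

In particular, the poles of a coupled structure never cut out an algebraic hypersurface in a fibre $(\bC^*)^n$. Both theorems hold for degenerate skew-forms, which are excluded in \cite{BS}. The Appendix deals with the weaker periodicity condition of \cite{B1}. We do not classify the coupled meromorphic structures.

The proof has two parts. In Section \ref{large} we show that a periodic solution which is large near a real torus is exponentially close to being invariant under a circle of translations. This settles the case without poles, and needs no growth assumption at infinity. In Section \ref{polar} we study a polar divisor which avoids a real torus, and reduce to the same estimate. Section \ref{strong} contains the classification, together with two examples. The first shows that Theorem \ref{poles} is false without homogeneity. The second shows that coupled solutions exist on arbitrarily wide neighbourhoods of a real torus, and that our estimate gives the optimal width to leading order.

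\subsection{Relations with previous work}

For $n=2$ the equation \eqref{heavenly} is due to Pleba\'nski \cite{P}. The description in \cite{BS} was extended to null-K\"ahler metrics by Dunajski \cite{D}, and rephrased in terms of non-linear connections by Bridgeland \cite{B3}. Dunajski and Moy \cite{DM} linearised the equation for $n=2$ in the presence of a projectable hyper-Lagrangian foliation. Tulli \cite{T} showed that the pencil of connections of any Joyce structure is formally gauge equivalent to a standard one. These results are local in the fibres of $X$, and do not decide which solutions extend over whole fibres.

Series of the form \eqref{series}, with coefficients depending on $z$, go back to Joyce \cite{J}; see also \cite{AP}. That uncoupled series solve \eqref{heavenly} is elementary and well known; for $n=2$ they give pp-waves. Meromorphic examples are constructed in \cite{BM,B2,DM,Moy}. We are not aware of an earlier general result forcing a Joyce structure to have poles. There are analogous rigidity theorems for Euler flows with finitely many Fourier modes \cite{EHS,KY}. Their proofs use the extreme points of the Fourier support, which are not available here.

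Several ideas in the proof are borrowed. Lemma \ref{lines} is a quantitative form of the theorem of Chern--Lashof and Hartman--Nirenberg \cite{CL,HN} on the fibres of a degenerate gradient map. Dirichlet's theorem was combined with averaging by Lochak \cite{L}, and our book-keeping of errors follows Robinson's asymptotic numbers \cite{LR}. The expansions along a polar divisor are in the style of \cite{WTC}. The reality of the Gauss map over the boundary of an amoeba, used in Proposition \ref{touch}, is due to Mikhalkin \cite{Mi}.

\subsection*{Notation and terminology}
Latin subscripts on a scalar function denote derivatives in the fibre variables, so that $f_i=\partial_if=\partial f/\partial\theta_i$, and $f_v=\partial_vf$ for a constant vector $v$. The Hessian in these variables is $\Hess(f)$, and $\{f,g\}=\sum\eta^{pq}f_pg_q$. Greek subscripts denote Fourier coefficients. Periodic means invariant under translation by $2\pi i$ times any integral vector. We write $B(p,\delta)$ for the polydisc with centre $p$ and radius $\delta$.

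\section{Joyce structures and their Fourier coefficients}\label{setup}

In this section we express the axioms in terms of the Hessian of $W$, and set up the proof of Theorem \ref{poles}.

\subsection{Meromorphic Joyce structures}

Let $M$ be a connected complex manifold equipped with a period structure with skew-form \cite[Section 3.1]{BS}. This amounts to an atlas of co-ordinate systems $(z_1,\dots,z_n)$ with transition functions in $\operatorname{GL}_n(\bZ)$, together with a bivector whose components $\eta^{pq}$ are integers. The lattice $\Gamma$ is spanned by the $dz_i$. Let $\pi\colon X=\cT_M\to M$ be the projection.

\begin{defn}
A \emph{meromorphic Joyce structure} is a meromorphic section $H=\sum H_{ij}\,dz_i\otimes dz_j$ of $\pi^*\Sym^2\cT_M^*$ such that $\partial_kH_{ij}$ is totally symmetric, and
\begin{itemize}
\item[(H1)] $\partial_{z_j}H_{ik}-\partial_{z_i}H_{jk}=\partial_k(H\eta H)_{ij}$;
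\item[(H2)] $H$ is periodic in $\theta$;
\item[(H3)] $\sum_i z_i\,\partial_{z_i}H=-H$;
\item[(H4)] $H(z,-\theta)=-H(z,\theta)$.
\end{itemize}
It is called \emph{strong} if $H$ is holomorphic.
\end{defn}

Away from the poles we can locally write $H=\Hess(W)$, and (H1) is then the $\theta$-derivative of \eqref{heavenly}. When $\eta$ is non-degenerate, it is shown in \cite[Section 3.2]{BS} that strong Joyce structures in this sense are the same as those defined there in terms of complex \hk geometry. Some papers normalise $\eta$ by a factor of $2\pi i$; this can be absorbed by rescaling $H$.

\subsection{Fourier expansions}\label{fourier}

Suppose that $H$ is holomorphic along one real torus. By periodicity it is holomorphic on a tube of the form $z\in U$, $|\Re\theta-s_0|<a$, where $U$ is a small ball. The symmetry of $\partial_kH_{ij}$ shows that its Fourier coefficient at $\gamma\neq0$ is a multiple of $\gamma\otimes\gamma$. So on this tube
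\begin{equation}\label{expand}
H=A(z)+\Hess(P),\qquad P=\sum_{\gamma\neq0}P_\gamma(z)\,e^{\theta(\gamma)}.
\end{equation}
The nonzero Fourier modes of (H1) give
\begin{equation}\label{Peq}
\nabla_jP_i-\nabla_iP_j=\{P_i,P_j\},\qquad \nabla_j=\frac{\partial}{\partial z_j}+\sum_{p,q}\eta^{pq}A_{jp}(z)\frac{\partial}{\partial\theta_q}.
\end{equation}
There is no constant of integration, because every term has mean zero.

Let $\Lambda\subset\Gamma$ be the saturation of the subgroup generated by those $\gamma$ with $P_\gamma\not\equiv0$. By analytic continuation, $H-A$ takes values in $\Sym^2\Lambda_\bC$ on all of $U\times\bC^n$. Adding its values at $\pm\theta$ and using (H4) shows that the same is true of $A$. Hence $H$ takes values in $\Sym^2\Lambda_\bC$ over all of $\widetilde M$. To prove Theorem \ref{poles} it is therefore enough to show that $\Lambda$ is isotropic.

\subsection{Reduction to a non-degenerate form}\label{reduce}

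Suppose that $\Lambda$ is not isotropic, and let $\Lambda_0\subset\Lambda$ be the radical of the restricted form. Choose a basis of $\Gamma$ whose first $m\geq2$ elements span a complement to $\Lambda_0$ in $\Lambda$, and whose next elements span $\Lambda_0$. The pairing of two elements of $\Lambda_\bC$ depends only on their first $m$ components, and is given by a non-degenerate integral $m\times m$ matrix $\eta_0$. Put
\[x=(\theta_1,\dots,\theta_m),\qquad t=(z,\theta_{m+1},\dots,\theta_n),\]
and confine $t$ to a small polydisc $B$. Then $H$ is meromorphic on $B\times\bC^m$, and holomorphic on $B\times\{\Re x\in\Omega_0\}$ for some open box $\Omega_0\subset\bR^m$.

The upper left $m\times m$ block $G$ of $H-A$ satisfies
\begin{equation}\label{Geq}
\nabla_jG_{ik}-\nabla_iG_{jk}=\partial_k(G\eta_0G)_{ij},\qquad 1\leq i,j,k\leq m.
\end{equation}
The coefficients of the vector fields $\nabla_j$ depend only on $t$. By the definition of $\Lambda$,
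\begin{equation}\label{span}
\text{the frequencies of $G$, as a Fourier series in $x$, span $\bR^m$.}
\end{equation}
This remains true if $B$ is replaced by any smaller polydisc. We shall obtain a contradiction in Section \ref{end}.

\section{Large solutions of the heavenly equations}\label{large}

In this section we prove the estimate on which the paper rests. It uses neither oddness nor homogeneity, and the precise form of the linear terms in \eqref{Peq} is irrelevant.

\subsection{The estimate}

Fix $a>0$ and a non-degenerate, integral, skew-symmetric $m\times m$ matrix $\eta$. For $0<\sigma\leq1$ put
\[U_\sigma=\{(t,x)\in\bC^d\times\bC^m:\ |t_i|<\sigma a,\ |\Re x_j|<\sigma a\}.\]
Fix also a matrix $\cD$ of linear differential operators of order $\leq2$ on $U_1$, whose coefficients are bounded holomorphic functions of $t$ alone. We consider holomorphic solutions of
\begin{equation}\label{model}
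\Hess(P)\cdot\eta\cdot\Hess(P)=\cD(P),\qquad P=\sum_{\alpha\in\bZ^m\setminus\{0\}}P_\alpha(t)\,e^{\alpha(x)},
\end{equation}
where the Hessian is taken in $x$.

\begin{theorem}\label{estimate}
There is an integer $N\geq1$ with the following property. Let $P$ solve \eqref{model} on $U_1$, and suppose that for some $\sigma\in[\tfrac12,1)$
\[\mu:=\sup_{U_\sigma}|P|\geq\Big(\frac{2}{1-\sigma}\Big)^N.\]
Then there is a nonzero $l\in\bZ^m$ such that $|P_\alpha(0)|\leq\exp(-\mu^{1/N})$ whenever $\alpha(l)\neq0$.
\end{theorem}

The proof is by contradiction and gives no explicit value for $N$. We first record the consequence which we need.

\begin{cor}\label{noline}
Let $P$ solve \eqref{model} on $B\times\{\Re x\in\Omega_0+\bR v\}$, where $B$ is a polydisc, $\Omega_0\subset\bR^m$ is an open box, and $v\in\bR^m$ is nonzero. Then the frequencies of $P$ do not span $\bR^m$.
\end{cor}

\begin{proof}
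Otherwise choose linearly independent $\alpha_1,\dots,\alpha_m$ and a point $t_0$ with all $P_{\alpha_i}(t_0)\neq0$. Reordering, and changing the sign of $v$, we can assume that $\alpha_1(v)>0$. Take $s\in\Omega_0$ and $a$ small, and apply the theorem with $\sigma=\frac12$ to $P(t_0+t,\,x+s+Rv)$. The operator $\cD$ does not depend on $R$, and $\mu\geq c\,e^{R\alpha_1(v)}$ with $c>0$. So for each large $R$ there is an index $i$ with
\[|P_{\alpha_i}(t_0)|\,e^{\alpha_i(s+Rv)}\leq\exp\big(-c^{1/N}e^{R\alpha_1(v)/N}\big).\]
This is impossible, since the left-hand side decays at most exponentially in $R$.
\end{proof}

\subsection{Orders of magnitude}

Suppose that for each $N$ there is a counterexample $(P,\sigma_0)$ to Theorem \ref{estimate}. Write $\mu(\sigma)=\sup_{U_\sigma}|P|$, and define
\[\sigma_{j+1}=\sigma_j+\frac{1}{2N}\cdot\mu(\sigma_j)^{-1/N}.\]
For as long as $\mu$ more than doubles at each step, the increments, including the next one, have sum at most
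\[\frac{\mu(\sigma_0)^{-1/N}}{2N(1-2^{-1/N})}\leq\mu(\sigma_0)^{-1/N}\leq\frac{1-\sigma_0}{2}.\]
Since $P$ is bounded on $U_{(1+\sigma_0)/2}$, the doubling must stop. We obtain $\sigma\geq\sigma_0$ and $\rho>0$ with $\sigma+\rho<1$ and
\[\mu:=\mu(\sigma)\geq2^N,\qquad \rho=\frac{\mu^{-1/N}}{2N},\qquad \mu(\sigma+\rho)\leq2\mu.\]
It suffices to prove the conclusion of the theorem, with this larger value of $\mu$, for some $N$.

From now on every number, point and function is a sequence indexed by $N$. Fix a non-principal ultrafilter on the indices. Limits are taken along it, and inequalities are required to hold on a set belonging to it. Call a number $b$ \emph{moderate}, \emph{negligible} or \emph{appreciable} according as
\[\lim\ \log|b|/\log\mu\]
is $\leq0$, $<0$ or $=0$. For example $\rho$ is appreciable. The moderate numbers form a ring, and its quotient by the ideal of negligible numbers is a field $\bK$. The real sequences give an ordered subfield $\bF$, with $\bK=\bF\oplus i\bF$. We shall often use the following observation: if a function is negligible at every point of a set, then its supremum is negligible. To see this, choose points at which the supremum is nearly attained.

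Put $w=P/\mu$, and in this section write $G=\Hess(w)$. Then $|w|\leq2$ on $U_{\sigma+\rho}$. By Cauchy's estimates each derivative of $w$ is moderate on $U_{\sigma+\rho/2}$. Since
\begin{equation}\label{weq}
G\eta G=\mu^{-1}\cD(w),
\end{equation}
the value of $G$ at any point of this domain is a symmetric matrix over $\bK$ with $G\eta G=0$. In particular it has rank at most $m/2$.

\subsection{The rank of the Hessian}

For $0\leq j\leq m$ let $r_j$ be the greatest rank of $G$ over $\bK$ at a point of $U_{\sigma+j\rho/2m}$. A function of mean zero on a real torus is bounded by a constant times the supremum of its Hessian, so $r_0\geq1$. The $r_j$ are non-decreasing, so $r_j=r_{j+1}=:r$ for some $j<m$. Fix a point $p\in U_{\sigma+j\rho/2m}$ at which the rank is $r$. The minors of $G$ of size $r+1$ are negligible on $U_{\sigma+(j+1)\rho/2m}$. Hence each of their derivatives is negligible on
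\[U'=U_{\sigma+(2j+1)\rho/4m}.\]

\begin{lemma}\label{real}
The image $\cI\subset\bK^m$ of $G(p)$ satisfies $\cI\cap\bar\cI\neq0$.
\end{lemma}

\begin{proof}
For a set $J$ of $2r$ indices, let $c_J$ be the coefficient of $\tau^r$ in the principal minor $\det(G+\tau\bar G)_{JJ}$. It is a real function. On the real torus through $p$, this minor is a Hessian determinant of the periodic function $w+\tau\bar w$. It is thus the Jacobian of a periodic map, and so $c_J$ has mean zero.

At any point of this torus we can write $G=C\Delta C^T$ over $\bK$, with $C$ of size $m\times r$ and $\Delta$ diagonal. Let $C_J$ consist of the rows of $C$ indexed by $J$. Complex conjugation multiplies $\det(C_J,\bar C_J)$ by $(-1)^r$, so
\[(-1)^rc_J=|\det\Delta|^2\cdot|\det(C_J,\bar C_J)|^2\geq0\quad\text{in }\bF.\]
The negative part of $(-1)^rc_J$ is therefore negligible. Its gradient is moderate, so if $c_J(p)$ were appreciable its mean could not vanish. At $p$ we have $\det\Delta\neq0$, so all maximal minors of $(C,\bar C)$ vanish. This says that $\dim(\cI+\bar\cI)<2r$.
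\end{proof}

\subsection{Closed orbits}

A symmetric matrix of rank $r$ has a nonzero principal minor of size $r$. So we can split the variables as $x=(u,y)$, with $u\in\bC^r$, in such a way that the block $G_{uu}(p)$ has appreciable determinant. Choose an appreciable $\delta_0>0$, with $\delta_0\leq\min(1,a\rho/16m)$, such that $G_{uu}^{-1}$ is moderate on $B(p,\delta_0)$. The entries of the matrix
\[S=G_{yy}-G_{yu}G_{uu}^{-1}G_{uy}\]
are minors of $G$ of size $r+1$ divided by $\det G_{uu}$. Below, vectors in $\bC^m$ act by translation in $x$, and $k_u,k_y$ denote the two components of a vector $k$.

\begin{lemma}\label{lines}
Let $q\in B(p,\delta_0)$, and let $k\in\bC^m$ be a moderate vector such that $|\Re k|\leq\delta_0$ and $G(q)k$ is negligible. Then $d_xw(q+k)-d_xw(q)$ is negligible.
\end{lemma}

\begin{proof}
Keep $t$ fixed. Where $G_{uu}$ is invertible, the functions $\xi=w_u$ and $y$ are local co-ordinates, whose co-ordinate vector fields are globally defined. In these co-ordinates the Legendre transform $f=w-\xi\cdot u$ satisfies
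\[f_\xi=-u,\qquad f_y=w_y,\qquad f_{\xi\xi}=-G_{uu}^{-1},\qquad f_{yy}=S.\]
Let $c(\tau)$ be the curve starting at $q$ along which $\xi$ is constant and $dy/d\tau=k_y$. Then
\begin{equation}\label{ode}
\frac{dw_y}{d\tau}=Sk_y,\qquad \frac{d^2u}{d\tau^2}=-S_\xi(k_y,k_y),\qquad \frac{d^2G_{uu}^{-1}}{d\tau^2}=-S_{\xi\xi}(k_y,k_y).
\end{equation}
Since $\partial_\xi=G_{uu}^{-1}\partial_u$, the three right-hand sides are bounded on $U'$ by $\epsilon\,(1+|G_{uu}^{-1}|)^{C}$, where $\epsilon$ is negligible and $C$ depends only on $m$.

The vector $c'(0)-k$ is negligible. Let $b$ be the sum of the norms of $G_{uu}^{-1}$ and its $\tau$-derivative at $\tau=0$; it is moderate. Consider the part of $0\leq\tau\leq1$ up to which
\[|G_{uu}^{-1}|\leq b+1,\qquad |c(\tau)-q-\tau k|\leq\delta_0.\]
On it the curve stays in a compact subset of $U'$ where $G_{uu}$ is invertible, and the right-hand sides of \eqref{ode} are negligible. Integrating twice shows that $|G_{uu}^{-1}|\leq b+\frac12$ and that $c(\tau)-q-\tau k$ is negligible. So neither bound is ever attained, and the curve exists up to $\tau=1$. Along it $w_u$ is constant and $w_y$ changes by a negligible amount. Since $c(1)-q-k$ is negligible, the result follows.
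\end{proof}

Periodicity turns this into a gap principle.

\begin{lemma}\label{gap}
There is an appreciable $\delta_1>0$ with the following property. If $q\in B(p,\delta_0)$, and $l\in\bZ^m$ is moderate with $|G(q)l|\leq\delta_1$, then $G(q)l$ is negligible.
\end{lemma}

\begin{proof}
Evaluate $G$ at $q$, and put $e=-G_{uu}^{-1}(Gl)_u$ and $k=l+(e,0)$. Then $Gk=(0,Sl_y)$ is negligible. For small $\delta_1$ we can apply Lemma \ref{lines} to $2\pi ik$. By periodicity,
\[w_u\big(q+2\pi i(e,0)\big)-w_u(q)\]
is negligible. By Taylor's formula it differs from $2\pi i\,G_{uu}e$ by at most a moderate multiple of $|e|^2$. So for a small appreciable $\delta_1$, independent of $q$ and $l$, its norm is at least $|e|/|G_{uu}^{-1}|$. Thus $e$ is negligible, and hence so is $Gl$.
\end{proof}

\begin{prop}\label{torus}
There are nonzero moderate vectors $v_1,\dots,v_s\in\bZ^m$, with $s\geq1$, and an appreciable $0<\delta_2\leq\delta_0$, such that for all $q\in B(p,\delta_2)$ and all $j$
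\begin{itemize}
\item[(i)] $G(q)v_j$ is negligible;
\item[(ii)] there are moderate vectors $b_j\in\bC^m$ and $v_j'\in\sum_i\bR v_i$, depending on $q$, such that $\eta G(q)b_j-(v_j+iv_j')$ is negligible.
\end{itemize}
\end{prop}

\begin{proof}
Let $\cK(q)\subset\bK^m$ be the kernel of $G(q)$, and put $\ft=\cK(p)\cap\bF^m$. Take real representatives $k_j$ for a basis of $\ft$. Given an appreciable $\delta>0$, Dirichlet's theorem provides a moderate integer $h\geq1$ and vectors $l_j\in\bZ^m$ with $|hk_j-l_j|\leq\delta$. For small $\delta$ the $l_j$ are independent over $\bF$, and lie in $\ft$ by Lemma \ref{gap}. So they form a basis of $\ft$.

For $\delta_2$ small, Lemma \ref{gap} also shows that $l_j\in\cK(q)$ for all $q\in B(p,\delta_2)$. The space $\cK(q)\cap\bF^m$ is the common kernel of $\Re G(q)$ and $\Im G(q)$. Its dimension cannot increase near $p$, because an appreciable minor remains appreciable. So we can assume that $\cK(q)\cap\bF^m=\ft$ throughout $B(p,\delta_2)$.

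Take orthogonal complements with respect to the symplectic form $\eta^{-1}$, and put $\fr=\ft\cap\ft^\perp$. Since $\eta$ is integral, Cramer's rule gives a basis $v_1,\dots,v_s$ of $\fr$ consisting of moderate integral vectors. These satisfy (i). Write $\cK=\cK(q)$, and let $\cJ$ be the image of $\eta G(q)$. Then $\cJ=\cK^\perp$, and $\cJ\subset\cK$ because $G\eta G=0$. Moreover
\[\ft_\bK=\cK\cap\bar\cK,\qquad \ft_\bK^\perp=\cJ+\bar\cJ.\]
In particular $\fr_\bK\supset\cJ\cap\bar\cJ$, so $s\geq1$ by Lemma \ref{real}.

Finally, any $v\in\fr$ is a real vector in $\cJ+\bar\cJ$, so $v=\Re k$ for some $k\in\cJ$. Then $\bar k=2v-k$ lies in $\cK$, so $k\in\cK\cap\bar\cK$. Hence $k\in\fr_\bK$, which proves (ii).
\end{proof}

\subsection{Averaging}

We can now finish the proof of Theorem \ref{estimate}. Let the torus $\bS=(\bR/2\pi\bZ)^s$ act by $x\mapsto x+i\sum\phi_jv_j$. Write $f=f^0+f^\perp$ for the decomposition of a periodic function into its average over $\bS$ and the remainder. Let $\|f\|_q$ be the $L^2$ norm of $f$ along the orbit of $q$, for the Haar probability measure on $\bS$. Put $E=w^\perp$ and $\delta=\delta_2/2$.

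By Lemma \ref{lines}, the variation of $d_xw$ along the orbit of any point of $B(p,\delta_2)$ is negligible. By Cauchy's estimates the same holds for $G$ along the orbit of any $q\in B(p,\delta)$. So on such an orbit $\Hess(E)$ is negligible, and the constant matrix $G^0$ differs negligibly from $G(q)$. The operator $\cD$ commutes with averaging, and \eqref{weq} gives
\[G^0\,\eta\Hess(E)+\Hess(E)\,\eta\,G^0=\mu^{-1}\cD(E)-\big(\Hess(E)\,\eta\Hess(E)\big)^\perp.\]
Multiply on the left by $v_j^T$ and on the right by $b_j$. Since $G^0v_j=0$ exactly, we obtain
\[\|(\partial_{v_j}+i\partial_{v_j'})\,\partial_{v_j}E\|_q\leq\epsilon\sum_{|\kappa|\leq2}\|\partial^\kappa E\|_q\]
with $\epsilon$ negligible. The sum is over derivatives in both $t$ and $x$.

On the character $e^{i\sum n_j\phi_j}$ the operator $\partial_{v_j}$ acts by the integer $n_j$, and $\partial_{v_j'}$ by a real number. So the left-hand side is at least $\|\partial_{v_j}^2E\|_q$. Since $E$ has average zero, $\|E\|_q\leq\sum_j\|\partial_{v_j}^2E\|_q$. Therefore
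\begin{equation}\label{gain}
\|E\|_q\leq\epsilon\sum_{|\kappa|\leq2}\|\partial^\kappa E\|_q
\end{equation}
for a negligible $\epsilon$, which we can take to be independent of $q\in B(p,\delta)$.

Restricting $E$ to the orbit of $q$ defines a holomorphic map $U_{\sigma+\rho}\to L^2(\bS)$ of norm at most $2$. Let $\varphi(\tau)$ be the supremum of its norm on $B(p,\tau)$. By \eqref{gain} and Cauchy's estimates there is a constant $c>0$ such that
\[\varphi(\tau-\lambda)\leq\mu^{-4c}\lambda^{-2}\varphi(\tau),\qquad 0<\lambda<\tau\leq\delta.\]
Take $\lambda=2\mu^{-2c}$. Each step gains a factor of $4$, and there is room for more than $\mu^c$ steps between $\delta$ and $\delta/2$. So the non-positive plurisubharmonic function $\psi(q)=\log(\|E\|_q/2)$ satisfies $\psi\leq-\mu^c$ on $B(p,\delta/2)$.

It remains to carry this bound to the real torus $T=\{t=0,\ \Re x=0\}$. Put $R=(\sigma+\rho)a$, so that $a/2\leq R\leq a$. For $o\in T$ the polydisc $B(o,R)$ lies in $U_{\sigma+\rho}$. The mean value inequality, composed with automorphisms of this polydisc, gives
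\[\sup_{B(o,R/2)}\psi\leq c_0\int_{B(o,R)}\psi,\]
where $c_0>0$ depends only on $a$, $d$ and $m$. For $o=(0,i\Im x(p))$ we have $B(p,\delta/2)\subset B(o,R)$, so $\psi\leq-\mu^{c/2}$ on $B(o,R/2)$. Repeating this a bounded number of times, with nearby centres, covers a fundamental domain of $T$ and gives $\psi\leq-\mu^{c/3}$ on $T$.

The Fourier series of $E$ contains every term of $w$ with $\alpha(v_1)\neq0$. For such $\alpha$, Parseval's identity now gives
\[|P_\alpha(0)|\leq2\mu\exp(-\mu^{c/3})\leq\exp(-\mu^{1/N}).\]
This contradicts the choice of $P$, and proves Theorem \ref{estimate}.\qed

\section{Polar divisors}\label{polar}

We return to the situation of Section \ref{reduce}, and show that after shrinking $B$ the poles of $H$ are invariant along a real direction. In this section the bracket $\{\,,\}$ is taken in the variables $x$ using $\eta_0$. This agrees with the previous bracket on functions whose fibre differentials lie in $\Lambda_\bC$.

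\subsection{Local potentials}

Let $D\subset B\times\bC^m$ be the polar set of $H$. It is periodic, and disjoint from the tube over $\Omega_0$. Call a point of $D$ \emph{ordinary} if $D$ has a local equation $Q$ there with $d_xQ\neq0$. Such points are dense in each irreducible component, since a component on which $d_xQ$ vanished would be invariant under $\bC^m$, and so would meet the tube. We write $O(Q^b)$ for a holomorphic multiple of $Q^b$.

\begin{lemma}\label{potential}
Near an ordinary point where $H$ has a pole of order $k+1$, the matrix $H-A$ is the Hessian in $\theta$ of a function
\[W=Q^{1-k}g+\ell\log Q\quad(k\geq1),\qquad W=g+\ell\log Q\quad(k=0).\]
Here $g$ and $\ell$ are holomorphic and $\ell$ is affine-linear in $\theta$. If $k=0$ then $\ell$ vanishes on $D$. In all cases
\begin{equation}\label{order}
\partial_{z_j}\ell_i=\partial_{z_i}\ell_j,\qquad \{W_i,W_j\}=O(Q^{-k-1}).
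\end{equation}
\end{lemma}

\begin{proof}
A fibrewise closed meromorphic 1-form with poles along $Q=0$ has a local primitive which is the sum of a meromorphic function and a term $c(z)\log Q$. Apply this to the forms $\sum_j(H-A)_{ij}\,d\theta_j$, obtaining primitives $u^{(i)}$ with constants $c^{(i)}(z)$. Then apply it to the closed meromorphic form $\sum u^{(i)}d\theta_i-d_\theta(\sum c^{(i)}\theta_i\log Q)$. This gives a potential $W$ which is the sum of a meromorphic function and $\ell\log Q$.

If the meromorphic function has a pole of order $b\geq1$, then the Hessian has a pole of order $b+2$. Otherwise the Hessian is $-\ell\,Q^{-2}\,d_\theta Q\otimes d_\theta Q+O(Q^{-1})$. This gives the stated shape of $W$.

The $\theta$-derivative of \eqref{Peq} continues analytically, so $\nabla_jW_i-\nabla_iW_j-\{W_i,W_j\}$ is a function of $z$ alone. The coefficient of $\log Q$ in it must vanish, and \eqref{order} follows.
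\end{proof}

\subsection{Simple poles}

We begin with the components along which $H$ has a simple pole.

\begin{lemma}\label{simple}
For such a component there are a constant covector $\beta\in\Lambda_\bR$, nonzero on $\bC^m$, and a constant $C_\beta\neq0$, such that near its general point
\[H=\frac{C_\beta}{Z(\beta)}\cdot\frac{\beta\otimes\beta}{\theta(\beta)-\psi(z)}+\text{holomorphic}\]
for some holomorphic function $\psi$.
\end{lemma}

\begin{proof}
The function $\ell$ of Lemma \ref{potential} is not identically zero, and vanishes on $D$. So for general $z$ its zero set is a hyperplane in $\bC^n$, which by analytic continuation lies entirely in the polar set of $H$. This hyperplane misses a real torus, so its conormal is proportional to a real covector. A holomorphic map to $\bP^{n-1}$ with real values is constant. Hence $\ell=c(z)(\theta(\beta)-\psi(z))$ with $\beta$ real and constant, and $H$ has the stated form with coefficient $c(z)$. We have $\beta\in\Lambda_\bR$ because $H$ takes values in $\Sym^2\Lambda_\bC$.

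By \eqref{order}, $dc$ is a multiple of $dZ(\beta)$. By (H3), $c$ is homogeneous of degree $-1$. Together these show that $c\cdot Z(\beta)$ is constant.
\end{proof}

We call $\beta$ the \emph{normal} of the component. The vectors in $\ker\beta$ are everywhere tangent to the component. So its fibre over any $t\in B$ is a discrete union of hyperplanes $\beta(x)=\text{const}$.

\subsection{Poles of higher order}

Let $D^+\subset D$ be the union of the remaining components. We shall prove that it is empty. Near an ordinary point of $D^+$, Lemma \ref{potential} gives
\[W_i=Q^{-k}f^{(i)}+\ell_i\log Q,\qquad f^{(i)}=fQ_i\ \text{ on }D,\]
with $f^{(i)}$ holomorphic. Here $f$ is the restriction to $D$ of $(1-k)g$ if $k\geq2$, and of $\ell$ if $k=1$. It is not identically zero, and is determined by $G$ and $Q$, since the leading coefficient of $G_{ij}$ is $-kfQ_iQ_j$.

Let $X_Q=\{Q,-\}$, a vector field tangent to $D$, and write $\dot\phi=X_Q(\phi)$. For holomorphic functions $\phi$ and $\psi$,
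\begin{equation}\label{bracket}
\{Q^b\phi,Q^c\psi\}=Q^{b+c-1}\big(b\,\phi\dot\psi-c\,\dot\phi\psi\big)+O(Q^{b+c}).
\end{equation}
At an ordinary point $p$ lying over $t$, let $\cK(p)\subset\bC^m$ be the kernel of the derivative of the Gauss map of the hypersurface $D_t\subset\bC^m$.

\begin{lemma}\label{coisotropic}
If $p\in D^+$ is ordinary, the annihilator of $\cK(p)$ is isotropic for $\eta_0$.
\end{lemma}

\begin{proof}
By \eqref{order}, the coefficient of $Q^{-2k-1}$ in $\{W_i,W_j\}$ vanishes on $D$. The logarithmic terms do not contribute to it, so \eqref{bracket} gives $Q_i\dot Q_j=Q_j\dot Q_i$ on $D$. Thus $\Hess(Q)(X_Q,-)$ is a multiple of $\nu=d_xQ$. In other words, the 1-form $\la\nu,d\nu\ra$ vanishes on $D_t$. So does its exterior derivative. Hence $\nu$ and its derivatives along $D_t$ span an isotropic subspace, and this subspace is the annihilator of $\cK(p)$.
\end{proof}

The next result uses only the fact that $D^+$ is a periodic hypersurface avoiding a tube.

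\begin{prop}\label{touch}
Suppose that $D^+$ is non-empty. Then there are an ordinary point $p\in D^+$ and a rational subspace $\ff\subset\bR^m$ such that
\begin{itemize}
\item[(i)] $\cK(p)=\ff_\bC$, and the component of $D$ through $p$ is invariant under $\ff_\bC$;
\item[(ii)] an $\ff_\bC$-invariant local equation $Q$ at $p$ cuts out $D^+$ in a neighbourhood of $p+i\ff$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\cZ\subset D^+$ consist of the points which are not ordinary, together with those at which some vector of $\bZ^m$ is tangent to the component without being tangent to it everywhere. This is a countable union of analytic sets of codimension $\geq2$ in $B\times\bC^m$. By Sard's theorem we can fix $t$ so that the fibre $Y=D^+_t$ is non-empty, and $\cZ_t$ is a countable union of complex manifolds of dimension $\leq m-2$. Let $\widetilde Q$ be a reduced equation for $D^+$ on $B\times\bC^m$.

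Let $\Omega$ be the connected component of $\bR^m\setminus\Re Y$ containing $\Omega_0$. It is convex, by Bochner's tube theorem applied to $1/\widetilde Q$. The map $\Re\colon Y/2\pi i\bZ^m\to\bR^m$ is proper, so $\partial\Omega$ is subanalytic \cite{BiM}. Hence some open subset $\Sigma\subset\partial\Omega$ is a real-analytic hypersurface. Stratifying its preimage and using Sard's theorem, we can shrink $\Sigma$ so that there is an analytic section $\varsigma\colon\Sigma\to Y$.

We can also assume that the Gauss map of $\Sigma$ has constant rank $m-1-e$. Let $\ff(s)$ be the kernel of its derivative at $s$. The fibres of this Gauss map are pieces of faces of $\overline\Omega$, so $\Sigma$ contains a neighbourhood of $s$ in $s+\ff(s)$. We claim that
\begin{itemize}
\item[$(*)$] a function which is holomorphic near $\varsigma(s)+i\ff(s)$, and has no zeroes over $\Omega$, vanishes either everywhere or nowhere on $\varsigma(s)+i\ff(s)$.
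\end{itemize}
Indeed, take $s_1\in\Omega$. Near any point $q$ of this set, the restriction of the function to $q+\ff(s)_\bC$ is the limit as $\epsilon\to0^+$ of its translates by $\epsilon(s_1-s)$. These have no zeroes, so Hurwitz's theorem applies.

Applying $(*)$ to $\widetilde Q$ shows that $Y$ contains the real manifold
\[\cM=\{\varsigma(s)+iv:\ s\in\Sigma,\ v\in\ff(s)\}\]
of dimension $m-1+e$. Suppose that an open piece of $\cM$ lies in a complex manifold $Y'\subset Y$. Let $\varrho$ be a local defining function for $\Omega$. The function $\varrho(\Re x)$ is non-negative on $Y'$ and vanishes on $\cM$, so it is critical along $\cM$ and its Hessian vanishes on $T\cM$. If both $v$ and $iv$ lie in $T\cM$, the Levi form therefore gives
\[\Hess(\varrho)(\Re v,\Re v)+\Hess(\varrho)(\Im v,\Im v)=0.\]
Both vectors are tangent to $\Sigma$, so convexity forces $v\in\ff(s)_\bC$. Hence
\[\dim_\bC Y'\geq\dim_\bR T\cM-\dim_\bC(T\cM\cap iT\cM)\geq m-1.\]
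By Baire's theorem there is consequently a point $p\in\cM\setminus\cZ_t$. Put $s=\Re p$ and $\ff=\ff(s)$.

At any smooth point of $Y$ over $\Sigma$ the function $\varrho(\Re x)$ has a minimum, so the tangent space to $Y$ is the complexification of the tangent space to $\Sigma$. It follows that the Gauss map of $Y$ is constant along $p+i\ff$, and has complex rank at least $m-1-e$ at $p$. Thus $\cK(p)=\ff_\bC$.

Let $\ff'$ be the smallest rational subspace containing $\ff$. Since $Y$ is closed and periodic, it contains $p+i\ff'$. This set lies over $s$, so the Gauss map is constant on it near $p$. Hence $\ff'\subset\cK(p)$, and $\ff$ is rational. Since $p\notin\cZ$, the vectors of $\ff$ are everywhere tangent to the component through $p$. This proves (i).

Choose an $\ff_\bC$-invariant local equation $Q$ at $p$, and extend it by invariance. The quotient $\widetilde Q/Q$ is holomorphic near $p+i\ff$, and is nonzero at $p$ and at the points of the fibre lying over $\Omega$. So (ii) follows from $(*)$.
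\end{proof}

\begin{prop}\label{nohigher}
All poles of $H$ in $B\times\bC^m$ are simple.
\end{prop}

\begin{proof}
Suppose not, and take $p$, $\ff$ and $Q$ as above. Let $\fr$ be the image under $\eta_0$ of the annihilator of $\ff$. It is a nonzero rational subspace, and $\fr\subset\ff$ by Lemma \ref{coisotropic}. The vector field $X_Q$ takes values in $\fr_\bC$. The function $Q$ and all its derivatives are invariant under $\fr_\bC$, so $\dot Q_i=0$.

A component with a simple pole, whose normal vanishes on $\fr$, is disjoint from $p+\fr_\bC$, because it does not contain $p$. Each of the other components with a simple pole is disjoint from $p+v+i\fr$ for almost all $v\in\fr$. So after moving $p$ by a small vector in $\fr$, there is a neighbourhood $\cN$ of $p+i\fr$, invariant under $i\fr$, in which $D$ is the connected smooth hypersurface $Q=0$. On $\cN$ we can decompose periodic functions as $\phi=\phi^0+\phi^\perp$ by averaging over the compact torus $\bS=i\fr/(i\fr\cap2\pi i\bZ^m)$. We first show that
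\begin{itemize}
\item[$(**)$] a periodic holomorphic function on $D\cap\cN$ which is killed by a power of $X_Q$ is $\bS$-invariant.
\end{itemize}
On the isotypic component given by $\alpha\in\bZ^m$, the operator $X_Q$ is multiplication by the invariant function $d_xQ(\eta_0\alpha)$. If this vanishes identically on $D\cap\cN$, then the constant vector $\eta_0\alpha$ is tangent to $D$ there, and so lies in $\ff$. This means that $\alpha$ vanishes on $\fr$, proving $(**)$.

Next we show that the leading coefficient $f$ is $\bS$-invariant. If $k=1$ then $f=\ell$ is affine-linear, so $\ddot f=0$. If $k\geq2$ and $v\in\fr$, then $W_v=Q^{1-k}g_v+\ell_v\log Q$. By \eqref{order} the coefficient of $Q^{-2k}$ in $\{W_i,W_v\}$ vanishes on $D$, and \eqref{bracket} gives
\[kf\dot f_v=(k-1)\dot ff_v.\]
Since $X_Q$ is a combination of such vectors $v$ with invariant coefficients, $kf\ddot f=(k-1)\dot f^2$. So $f^{1/k}$ is affine-linear along the flow of $X_Q$ wherever $f\neq0$. In either case $X_Q^{k+1}f=0$, and $(**)$ applies.

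Take a basis $v_1,\dots,v_s$ of $\fr$, and let $E$ be the function of average zero with
\[\sum_j\partial_{v_j}^2E=\sum_jG^\perp(v_j,v_j).\]
It is meromorphic on $\cN$, with poles only along $Q=0$. The symmetry of the derivatives of $G$ shows that $\Hess(E)=G^\perp$. It also shows that for $v\in\fr$ the covector $G^0v$ is independent of $x$, and hence holomorphic. Put $\nabla'_v=\nabla_v-\partial_{\eta_0G^0v}$, where $\nabla_v$ is the combination of the $\nabla_j$ given by the components of $v$. Contract \eqref{Geq} with $v$ in the index $j$, and separate the average from the remainder. This gives
\begin{align}
\nabla_v'G^0_{ij}-\nabla_i(G^0v)_j&=\partial_j\{E_i,E_v\}^0,\label{inv}\\
\nabla_v'E_i-\nabla_iE_v&=\{W_i,E_v\}^\perp.\label{noninv}
\end{align}
In \eqref{noninv} we have integrated once, using the fact that both sides have average zero. The bracket there depends only on $G$, and not on the local potential $W$.

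Suppose that $E\neq0$, and write $E=Q^b\psi$ with $\psi$ holomorphic and not identically zero on $D$. Since $\dot f=0$, formula \eqref{bracket} shows that the right-hand side of \eqref{noninv} is $O(Q^{b-k-1})$, with coefficient $-kfQ_i\dot\psi_v$ on $D$.

We claim that the left-hand side is $O(Q^{b-k})$. It is always $O(Q^{b-2})$, which suffices if $k\geq2$. If $k=1$ then $\Hess(E)$ has at most a double pole, so $E$ is holomorphic. By \eqref{inv}, $\nabla_v'G^0$ is then holomorphic although $G^0$ has a pole. Hence $\nabla_v'$ is tangent to $D$, and the left-hand side of \eqref{noninv} is $O(Q^{b-1})$, as claimed.

We conclude that $\dot\psi_v=0$ on $D$ for all $v\in\fr$. Since $\psi$ has average zero, $(**)$ forces first $\psi_v$ and then $\psi$ to vanish on $D$, a contradiction. Therefore $E=0$. Thus $G$ is invariant under $\fr$ on $\cN$, and hence everywhere, which contradicts \eqref{span}.
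\end{proof}

\subsection{Intersections of polar components}\label{end}

The last step is where homogeneity is needed.

\begin{prop}\label{cross}
If two components of $D$ with normals $\alpha$ and $\beta$ meet, then $\la\alpha,\beta\ra=0$.
\end{prop}

\begin{proof}
Suppose that $\la\alpha,\beta\ra\neq0$. The intersection has codimension two, and its fibres over $z$ are locally finite unions of translates of $\ker\alpha\cap\ker\beta$. So near a general point it is a submanifold $Y$ given by
\[\lambda_\alpha:=\theta(\alpha)-\psi(z)=0,\qquad \lambda_\beta:=\theta(\beta)-\chi(z)=0,\]
and every branch of $D$ through this point contains $Y$. A branch with normal $\delta$ locally contains $Y+\ker\delta$. So $\delta$ is a linear combination of $\alpha$ and $\beta$, and the branch is cut out by the same combination $\lambda_\delta$ of $\lambda_\alpha$ and $\lambda_\beta$. In particular the normals of different branches are not proportional. By Lemma \ref{simple} and Proposition \ref{nohigher},
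\[H=\sum_\delta c_\delta\cdot\frac{\delta\otimes\delta}{\lambda_\delta}+\text{holomorphic},\qquad c_\delta=\frac{C_\delta}{Z(\delta)}.\]

The only terms of degree $-3$ in $(\lambda_\alpha,\lambda_\beta)$ in (H1) are the $\theta$-derivatives of
\[\sum_{\gamma,\delta}c_\gamma c_\delta\,\la\gamma,\delta\ra\cdot\frac{\gamma\otimes\delta}{\lambda_\gamma\lambda_\delta}.\]
This expression is therefore independent of $\theta$, and being homogeneous of degree $-2$, it vanishes. Multiply by $\lambda_\alpha$ and restrict to $\lambda_\alpha=0$, where $\lambda_\delta=\lambda_\beta\,\la\alpha,\delta\ra/\la\alpha,\beta\ra$. We find that
\[\sum_{\delta\neq\alpha}\frac{C_\delta}{Z(\delta)}\cdot\alpha\wedge\delta=0\]
for all $z$ in an open set. But the functions $1/Z(\delta)$ are linearly independent, and the term $\delta=\beta$ is nonzero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poles}]
Suppose that $\Lambda$ is not isotropic. If $D$ is empty, let $v\in\bR^m$ be any nonzero vector. Otherwise choose a component, with normal $\alpha$, and shrink $B$ so that this component meets every fibre. Put $v=\eta_0(\alpha|_{\bC^m})\neq0$. A component over the new $B$ with normal $\beta$ and $\la\alpha,\beta\ra\neq0$ would meet the chosen one, since their fibres contain non-parallel hyperplanes. So by Proposition \ref{cross} all normals vanish on $v$.

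In both cases $G$ is holomorphic on $B\times\{\Re x\in\Omega_0+\bR v\}$. Hence so is the function obtained from $P$ by discarding the terms independent of $x$. By \eqref{Peq} this function solves an equation of the form \eqref{model}, with the matrix $\eta_0$. Corollary \ref{noline} now contradicts \eqref{span}.
\end{proof}

\begin{cor}
If the polar divisor of a meromorphic Joyce structure meets some fibre $(\bC^*)^n$ in a proper algebraic subset, then the structure is uncoupled.
\end{cor}

\begin{proof}
A nonzero Laurent polynomial has no zeroes on a real torus where one of its monomials dominates the others. Such a torus exists for each vertex of its Newton polytope.
\end{proof}

\section{Strong Joyce structures}\label{strong}

In this section we deduce the classification, and then examine the limits of the results.

\subsection{The classification}

\begin{proof}[Proof of Theorem \ref{classify}]
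Let $H$ be a strong Joyce structure. The expansion \eqref{expand} holds on the whole tangent bundle of $\widetilde M$, and $A=0$ by (H4). By Theorem \ref{poles} its frequencies pair to zero, so the right-hand side of \eqref{Peq} vanishes. That equation then says that $dP_\gamma\wedge dZ(\gamma)=0$. Together with (H3), it shows that $F_\gamma=Z(\gamma)P_\gamma$ is constant.

This gives (iv), and also (iii), since $P_\gamma$ is holomorphic. Condition (i) follows from (H4) and the fact that $H$ is defined over $M$. The numbers $F_\gamma$ are the Fourier coefficients of $\sum z_iP_i$, which is entire in $\theta$, and this gives (ii).

Conversely, take constants satisfying (i)--(iv). If a co-ordinate polydisc $B(z,\delta)$ lies in $\widetilde M$, then (iii) implies that $|Z(\gamma)|\geq\delta\sum_i|\gamma_i|$ at $z$ whenever $F_\gamma\neq0$. So by (ii) the series \eqref{series} converges locally uniformly. The left-hand side of \eqref{heavenly} vanishes term by term, and the right-hand side vanishes by (iv). The sum is periodic and homogeneous, and by (i) it is odd and descends to $X$. The two constructions are mutually inverse by the uniqueness of Fourier coefficients.
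\end{proof}

\begin{cor}
\begin{itemize}
\item[(i)] If $\eta$ is non-degenerate, the complex \hk metric of a strong Joyce structure has abelian, unipotent restricted holonomy group.
\item[(ii)] If every nonzero element of $\Gamma$ has infinite monodromy orbit, then the only strong Joyce structure on $M$ is $W=0$.
\end{itemize}
\end{cor}

\begin{proof}
By \cite[Section 2.2]{BS}, the tangent bundle of $X$ is the sum of two copies of $\pi^*\cT_M$, on each of which the Levi-Civita connection has connection matrix $-\sum_{i,p}\eta^{pq}\,W_{ijp}\,dz_i$. For \eqref{series} this takes values in the span of the maps $u\mapsto\gamma(u)\,\eta\gamma$ with $F_\gamma\neq0$. The product of any two of these maps is zero, which proves (i). For (ii), a summable family which is constant on orbits vanishes on every infinite orbit.
\end{proof}

Part (ii) applies, for instance, to the base $\{4a^3+27b^2\neq0\}$ of the $A_2$ example of \cite{BM}, whose monodromy group is $\operatorname{SL}_2(\bZ)$.

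\begin{remark}
In the absence of poles, the proof that $\Lambda$ is isotropic uses only Corollary \ref{noline}. It therefore applies to every holomorphic solution of (H1) and (H2), whether or not it is odd or homogeneous.
\end{remark}

\subsection{Two examples}

In both examples we take $n=2$ and $\eta^{12}=1$, so that $H\eta H=\det(H)\cdot\eta$.

\begin{example}
Theorem \ref{poles} fails without (H3). Put
\[H=\sum_\delta\coth\big(\tfrac12\theta(\delta)\big)\cdot\delta\otimes\delta,\qquad \delta\in\{(1,0),(0,1),(-1,-1)\}.\]
The addition formula for $\coth$ gives $\det H=-1$. So $H$ satisfies (H1), (H2) and (H4). It is rational on $(\bC^*)^2$, and it is coupled. Up to normalisation it is the Hessian of the surface tension for lozenge tilings, whose Monge--Amp\`ere equation is a case of \cite[Theorem 5.5]{KOS}.
\end{example}

\begin{example}
Let the coefficients in \eqref{series} depend on $\tau=z_2/z_1$, varying near $i$, and put $F=\sum F_\gamma(\tau)e^{\theta(\gamma)}$. Then \eqref{heavenly} becomes
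\begin{equation}\label{euler}
\frac{\partial F}{\partial\tau}=\{F,T_\tau F\},\qquad T_\tau\,e^{\theta(\gamma)}=\frac{\gamma_2}{\gamma_1+\tau\gamma_2}\cdot e^{\theta(\gamma)}.
\end{equation}
On even functions of mean zero use the norms $\|F\|_R=\sum|\gamma|\,|F_\gamma|\,e^{R|\gamma|}$, where $|\gamma|=|\gamma_1|+|\gamma_2|$. The multiplier $T_\tau$ is uniformly bounded, so for $0\leq R'<R$
\[\|\{F,T_\tau F'\}\|_{R'}\leq\frac{C}{R-R'}\cdot\|F\|_R\,\|F'\|_R,\]
with $C$ an absolute constant. This is the hypothesis of the abstract Cauchy--Kovalevskaya theorem \cite{N}. It follows that if $\|F(i)\|_{R+1}\leq1$, then \eqref{euler} has a holomorphic solution with finite norm $\|\cdot\|_R$ on a disc whose radius does not depend on $R$.

Take $F(i)=\epsilon(\cosh\theta_1+\cosh\theta_2)$ with $\epsilon>0$ small. We obtain a coupled solution of (H1)--(H4) on
\[U\times\{|\Re\theta_j|<R\},\qquad R=\log(1/\epsilon)-2,\]
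where $U$ is a fixed neighbourhood of $z=(1,i)$. By Theorem \ref{poles} it has no meromorphic extension to $U\times\bC^2$, however much $U$ is shrunk.

Suppose that it extends holomorphically over $U$ to a tube of some greater width $R$. Apply Theorem \ref{estimate}, with a small fixed $a$ and $\sigma=\frac12$, to its translate by $(R-a,0)$. Then $\mu\geq\epsilon e^{R-a}/2$, and the coefficients at $(1,0)$ and $(0,1)$ both have modulus at least $\epsilon/2$. So either $\mu<4^N$ or $\mu^{1/N}\leq\log(2/\epsilon)$. Hence
\[R\leq\log(1/\epsilon)+N\log\log(1/\epsilon)+O(1),\]
and the maximal width is asymptotic to $\log(1/\epsilon)$.
\end{example}

\appendix
\section{The weaker periodicity condition}

In \cite{B1} only the third fibre derivatives of $W$ are required to be periodic. This allows an additional cubic term, and nothing more.

\begin{prop}
Suppose that $H$ satisfies the axioms of a meromorphic Joyce structure, except that in place of \textup{(H2)} only the derivatives $\partial_kH$ are periodic. Suppose that its polar divisor is disjoint from one real torus. Then $H=C+H'$, where $C$ is linear in $\theta$ and satisfies \textup{(H1)}, $H'$ is an uncoupled meromorphic Joyce structure, and $C\eta H'+H'\eta C=0$.
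\end{prop}

\begin{proof}
For $l\in\bZ^n$ the difference $H(z,\theta+2\pi il)-H(z,\theta)$ is independent of $\theta$ and additive in $l$. So there is a unique $C=\sum_l\theta_lC^{(l)}(z)$ for which $H'=H-C$ is periodic. Both $C$ and $H'$ are odd, homogeneous, and holomorphic near the given torus. The mean of $\partial_kH_{ij}$ over a nearby real torus is $C^{(k)}_{ij}$, which is therefore totally symmetric.

Both sides of (H1) are polynomials of degree $\leq1$ in $\theta$ with periodic coefficients, and these coefficients are unique. In the coefficient of $\theta_l$, the term
\[\partial_k\big(C^{(l)}\eta H'+H'\eta C^{(l)}\big)\]
has mean zero, and all other terms are independent of $\theta$. So this term vanishes. The expression in brackets is then independent of $\theta$ and odd, and hence zero. The equation (H1) now splits into the same equation for $C$ and for $H'$, and Theorem \ref{poles} applies to $H'$.
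\end{proof}

If $H$ is holomorphic then so is $H'$, which is therefore one of the structures of Theorem \ref{classify}.

\end{document}
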